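\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Bott}{\mathrm{Bott}}
\newcommand{\KK}{\Bbbk}
\newcommand{\dual}{^{\vee}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
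\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Rpair}{R^{\nabla}_{1,1}}

\title[Atiyah and Todd classes via torsion and curvature]
{Atiyah classes and Todd classes of pullback dg Lie algebroids
via torsion and curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Liao identifies the Atiyah and Todd classes of a Lie pair $(L,A)$
with those of the dg Lie algebroid $\pi^!L$, the pullback of $L$ along
$\pi:A[1]\to M$. We give a short, self-contained proof. The differential of
$\pi^!L$ is the bracket with a section $s$, and we insert $s$ into the torsion
and the curvature of a pullback connection. The torsion shows that the
projection $\pi^!L\to\pi^*(L/A)$ is a cochain map, and the curvature computes
the Atiyah cocycle. The kernel of the projection is a contractible direct
summand and contributes nothing. The proof needs neither homological
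perturbation nor Christoffel symbols, and it matches both classes at the level
of cocycles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A holomorphic vector bundle carries a holomorphic connection exactly when its
Atiyah class vanishes \cite{Atiyah}. This class, and the Todd class built from
it, reappeared in Kapranov's work on Rozansky--Witten invariants
\cite{Kapranov} and in Kontsevich's work on the Duflo isomorphism
\cite{Kontsevich}. Two of their later generalizations concern us here. Chen,
Sti\'enon and Xu \cite{CSX} defined both classes for a Lie pair $(L,A)$, that
is, a Lie algebroid $L\to M$ with a Lie subalgebroid $A\to M$. Mehta, Sti\'enon
and Xu \cite{MSX} defined them for dg Lie algebroids.

The two theories were compared through Fedosov resolutions by Batakidis and
Voglaire \cite{BV} for matched pairs, and by Liao, Sti\'enon and Xu \cite{LSX}
in general. For an integrable distribution $F\subset T_M$, Chen, Xiang and Xu
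\cite{CXX} compared them through the dg manifold $F[1]$. For an arbitrary Lie
pair, the role of $T_{F[1]}$ is played by the dg Lie algebroid $\cL=\pi^!L$ of
Sti\'enon, Vitagliano and Xu \cite{SVX}, where $\pi:A[1]\to M$ is the
projection. Its differential is $\cQ=[s,-]$ for a canonical section $s$ of
degree $1$. Put $B=L/A$, and let $p:\cL\to\pi^*B$ be the natural projection.

\begin{thmA}[Sti\'enon--Vitagliano--Xu \cite{SVX}]
The map $p:(\Gamma(\cL),\cQ)\to(\Gamma(\pi^*B),d^{\Bott})$ is a cochain map. A
splitting of $0\to A\to L\to B\to0$ determines a cochain map
$\tau:\Gamma(\pi^*B)\to\Gamma(\cL)$ and an operator $h$ of degree $-1$ on
$\Gamma(\cL)$, both linear over $C^\infty(A[1])$, such that
\[
p\tau=\id,\qquad \id-\tau p=\cQ h+h\cQ,\qquad ph=0,\quad h\tau=0,\quad h^2=0.
\]
\end{thmA}

The maps $p$ and $\tau$ transport tensors in both directions. For
$\Theta\in\Gamma(\cL\dual\otimes\End\cL)$ and
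$\theta\in\Gamma(\pi^*(B\dual\otimes\End B))$, viewed as bilinear maps, set
\begin{equation}\label{eq:maps}
\Pi^1_2(\Theta)=p\circ\Theta\circ(\tau\otimes\tau),\qquad
\cT^1_2(\theta)=\tau\circ\theta\circ(p\otimes p).
\end{equation}
Let $\Pi_\Lambda:\Gamma(\Lambda\cL\dual)\to\Gamma(\pi^*\Lambda B\dual)$ and
$\cT_\Lambda:\Gamma(\pi^*\Lambda B\dual)\to\Gamma(\Lambda\cL\dual)$ be the
algebra morphisms that pull back forms along $\tau$ and $p$, respectively. Our
purpose is to give a simpler proof of the main theorem of \cite{Liao}, in which
$\alpha$ denotes the Atiyah class and $\Td$ the Todd class.

\begin{thmB}[Liao \cite{Liao}]
For every Lie pair $(L,A)$, the maps
\begin{gather*}
(\Pi^1_2)_*:H^1\big(\Gamma(\cL\dual\otimes\End\cL),\cQ\big)
\to H^1_{\CE}(A,B\dual\otimes\End B),\\
(\Pi_\Lambda)_*:\prod_{k\ge0}H^k\big(\Gamma(\Lambda^k\cL\dual),\cQ\big)
\to\bigoplus_{k\ge0}H^k_{\CE}(A,\Lambda^kB\dual)
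\end{gather*}
are isomorphisms, with $(\Pi^1_2)_*(\alpha_\cL)=\alpha_{L/A}$ and
$(\Pi_\Lambda)_*(\Td_\cL)=\Td_{L/A}$.
\end{thmB}

The proof in \cite{Liao} has three stages. Theorem~A is derived from the
homological perturbation lemma and local formulas for $\cQ$. The two Atiyah
cocycles are then expanded in structure functions and Christoffel symbols and
compared term by term. Finally, the Todd classes are compared by means of a
contraction of $\Gamma(\Lambda\cL\dual\otimes\End\cL)$ whose inclusion
preserves products and traces.

Our proof rests on one observation. If $\nabla$ is an $L$-connection on $B$
extending the Bott connection and $\nabla^!$ is its pullback to $\cL$, then
\emph{both} differentials come from the section $s$:
\[
\cQ=[s,-],\qquad d^{\Bott}=\nabla^!_s.
\]
Hence $d^{\Bott}p-p\cQ$ is the torsion of $\nabla^!$ with $s$ inserted, and the
Atiyah cocycle of $\nabla^!$ is its curvature with $s$ inserted. Torsion and
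curvature commute with pullback, so the first is zero and the second is the
Atiyah cocycle $\Rpair$ of the Lie pair (Proposition~\ref{prop:key}). This
replaces the local computations of the first two stages. It remains to split
off $\ker p$, which is spanned by the interior products and their
differentials. We obtain a connection on $\cL$ whose Atiyah cocycle is block
diagonal, with blocks $0$ and $\Rpair$, so the third stage reduces to taking
the Berezinian of a block diagonal matrix. In fact we prove the identities of
cocycles
\[
\At^{\nabla^\cL}=\cT^1_2(\Rpair),\qquad
\td^{\nabla^\cL}_\cL=\cT_\Lambda(\td^\nabla_{L/A}),
\]
which are sharper than the identities of classes in Theorem~B. Theorem~A is
proved along the way. From the literature we take only the definitions of the
objects in Theorem~B and the fact that they are well defined.

Several ingredients have precedents. The maps $p,\tau,h$ are those of
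\cite{SVX,Liao}, and of \cite[Lemma~2.2]{CXX} when $L=T_M$. The description of
a contraction by the projector $\cQ h+h\cQ$ is in the appendix of \cite{Liao}.
Pullback connections are classical, as is the correction of a connection by a
primitive of its Atiyah cocycle. Xiang \cite[Section~2.3]{Xiang} used direct
sum connections to show that Atiyah and Todd classes relative to the tangent
bundle are invariant under contractions, and Section~\ref{sec:compare} is a
cocycle-level variant of that argument. Chen, Liu and Xiang \cite{CLX} treat
both kinds of Atiyah class as instances of a twisted Atiyah class. After
\cite{Liao}, Batakidis and Lavau \cite{BL} extended the comparison of Atiyah
classes to representations up to homotopy, again using perturbed contractions,
and Bandiera, Seol, Sti\'enon and Xu \cite{BSSX} showed that the Kapranov
$L_\infty[1]$ algebras of $\cL$ and of $(L,A)$ are quasi-isomorphic. We do not
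reprove these extensions, and we have not compared their proofs with ours step
by step.

\subsection*{Notations and conventions}
The ground field $\KK$ is $\mathbb R$ or $\mathbb C$, and $T_M$ is complexified
in the second case. Gradings are by $\mathbb Z$, elements in formulas are
homogeneous, and linearity, commutators and exterior powers follow the Koszul
sign rule.

We write $\Omega=C^\infty(A[1])=\Gamma(\Lambda^\bullet A\dual)$, with
Chevalley--Eilenberg differential $d_A$. For a vector bundle $E\to M$, we put
$\Omega(E)=\Omega\otimes_{C^\infty(M)}\Gamma(E)=\Gamma(\pi^*E)$. Multilinear
bundle maps over $M$ are extended $\Omega$-multilinearly without change of
notation. As in \cite{Liao}, the algebra $\Omega(\Lambda B\dual)$ is the
exterior algebra of the $\Omega$-module $\Omega(B\dual)$.

\section{Preliminaries}

\subsection{Connections, torsion and curvature}
Let $\cL\to\cM$ be a graded Lie algebroid with anchor $\rho$, and let
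$\cE\to\cM$ be a graded vector bundle. An \textbf{$\cL$-connection} on $\cE$ is
a $\KK$-bilinear map $D:\Gamma(\cL)\times\Gamma(\cE)\to\Gamma(\cE)$ of degree
$0$ such that, for $f\in C^\infty(\cM)$,
\[
D_{f\lambda}\epsilon=fD_\lambda\epsilon,\qquad
D_\lambda(f\epsilon)=\rho(\lambda)(f)\,\epsilon
+(-1)^{|\lambda||f|}fD_\lambda\epsilon .
\]
Connections exist by partitions of unity, and adding a
$C^\infty(\cM)$-bilinear map of degree $0$ to a connection gives a connection.
The \textbf{curvature} of $D$, and its \textbf{torsion} with respect to a
bundle map $\phi:\cL\to\cE$ of degree $0$, are
\begin{align*}
R^D(\lambda,\mu)&=D_\lambda D_\mu-(-1)^{|\lambda||\mu|}D_\mu D_\lambda
-D_{[\lambda,\mu]},\\
T^D(\lambda,\mu)&=D_\lambda(\phi\mu)-(-1)^{|\lambda||\mu|}D_\mu(\phi\lambda)
-\phi[\lambda,\mu].
\end{align*}
As usual, the Leibniz rules make $R^D(\lambda,\mu)\epsilon$ and
$T^D(\lambda,\mu)$ linear over $C^\infty(\cM)$ in every argument. Ordinary Lie
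algebroids are the case in which everything has degree $0$.

\subsection{The classes of a Lie pair}
Let $(L,A)$ be a Lie pair with quotient map $q:L\to B=L/A$. The \textbf{Bott
connection} $\nabla^{\Bott}_a(ql)=q[a,l]$ is a flat $A$-connection on $B$. It
induces a differential $d^{\Bott}$ on $\Omega(E)$ for each tensor bundle $E$ of
$B$, with cohomology $H^\bullet_{\CE}(A,E)$. For a local frame $(e_i)$ of $A$
with dual frame $(\eta^i)$,
\begin{equation}\label{eq:bott}
d^{\Bott}(f\otimes b)=d_Af\otimes b
+(-1)^{|f|}\sum_i f\eta^i\otimes\nabla^{\Bott}_{e_i}b,
\qquad f\in\Omega,\ b\in\Gamma(B).
\end{equation}

Fix an $L$-connection $\nabla$ on $B$ with $\nabla_a=\nabla^{\Bott}_a$ for all
$a\in\Gamma(A)$. (To obtain one, use any $L$-connection along a complement of
$A$.) Let $\bi=\sum_i\eta^i\otimes e_i\in\Omega(L)$ be the inclusion $A\to L$,
viewed as an element of degree $1$. The torsion of $\nabla$ with respect to $q$
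satisfies $T^\nabla(a,l)=\nabla_a(ql)-q[a,l]=0$ for $a\in\Gamma(A)$, so
\begin{equation}\label{eq:torsion}
T^\nabla(\bi,v)=0,\qquad v\in\Omega(L).
\end{equation}
The curvature $R^\nabla$ vanishes on $A\otimes A$, so its restriction to
$A\otimes L$ descends to a section $\Rpair$ of
$A\dual\otimes B\dual\otimes\End B$, the \textbf{Atiyah cocycle}. As an
$\Omega$-bilinear map of degree $1$ on $\Omega(B)$, it is given by
\begin{equation}\label{eq:curvature}
\Rpair(qv,\beta)=R^\nabla(\bi,v)\beta,\qquad v\in\Omega(L),\ \beta\in\Omega(B).
\end{equation}
Let $t(x)=x/(1-e^{-x})$, a power series with $t(0)=1$. The \textbf{Todd
cocycle} is $\td^\nabla_{L/A}=\det t(\Rpair)\in\Omega(\Lambda B\dual)$. Both
cocycles are $d^{\Bott}$-closed, and their classes $\alpha_{L/A}$ and
$\Td_{L/A}$ do not depend on $\nabla$ \cite{CSX}.

\subsection{The classes of a dg Lie algebroid}
Let $\cL$ be a dg Lie algebroid and $\cE$ a dg vector bundle over a dg manifold
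$\cM$. Their sections form dg modules over $C^\infty(\cM)$, and we write $\cQ$
for both differentials. On $\KK$-bilinear maps
$\Theta:\Gamma(\cL)\times\Gamma(\cE)\to\Gamma(\cE)$ we have the usual
differential
\[
\delta\Theta=\cQ\circ\Theta
-(-1)^{|\Theta|}\,\Theta\circ(\cQ\otimes\id+\id\otimes\cQ),\qquad\delta^2=0.
\]
Its restriction to $C^\infty(\cM)$-bilinear maps is the differential $\cQ$ of
$\Gamma(\cL\dual\otimes\End\cE)$. The \textbf{Atiyah cocycle} of an
$\cL$-connection $D$ on $\cE$ is $\At^D=\delta D$, that is,
\begin{equation}\label{eq:At}
\At^D(\lambda,\epsilon)=\cQ D_\lambda\epsilon
-(-1)^{|\lambda|}D_\lambda\cQ\epsilon-D_{\cQ\lambda}\epsilon .
\end{equation}
It is $C^\infty(\cM)$-bilinear of degree $1$. For $\cE=\cL$, the \textbf{Todd
cocycle} is the Berezinian
$\td^D_\cL=\Ber t(\At^D)\in\prod_k\Gamma(\Lambda^k\cL\dual)$, and the classes
$\alpha_\cL=[\At^D]$ and $\Td_\cL=[\td^D_\cL]$ do not depend on $D$ \cite{MSX}.

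\section{The dg Lie algebroid of a Lie pair}

In this section we recall the definition of $\cL=\pi^!L$, compute the Atiyah
cocycle of $\pi^*B$ relative to $\cL$, and prove Theorem~A.

\subsection{Sections of $\pi^!L$}
A section of $\cL$ is a pair $(X,v)$, where $X$ is a derivation of $\Omega$ and
$v=\sum f_i\otimes l_i\in\Omega(L)$, such that $X(g)=\sum f_i\,\rho_L(l_i)(g)$
for all $g\in C^\infty(M)$. Here $\rho_L$ is the anchor of $L$. The anchor of
$\cL$ is $(X,v)\mapsto X$. With $v'=\sum f'_j\otimes l'_j$, the bracket is
$[(X,v),(X',v')]=([X,X'],w)$, where
\begin{equation}\label{eq:bracket}
w=\sum_jX(f'_j)\otimes l'_j-(-1)^{|X||X'|}\sum_iX'(f_i)\otimes l_i
+\sum_{i,j}f_if'_j\otimes[l_i,l'_j].
\end{equation}
The section $s=(d_A,\bi)$ has degree $1$. It satisfies $[s,s]=0$, because
$d_A^2=0$ and
$2\sum_kd_A\eta^k\otimes e_k=-\sum_{i,j}\eta^i\eta^j\otimes[e_i,e_j]$. The dg
structure of $\cL$ is $\cQ=[s,-]$; see \cite{SVX}. The natural projection is
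\[
p:\Gamma(\cL)\to\Omega(B),\qquad p(X,v)=qv .
\]

We call a homogeneous section \textbf{projectable} if it has the form $(X,l)$
with $l\in\Gamma(L)\subset\Omega(L)$; its degree is $0$ unless $l=0$. For
example, the interior product with $a\in\Gamma(A)$ gives a projectable section
$I_a=(\iota_a,0)$ of degree $-1$. Two special cases of \eqref{eq:bracket} are
all that we need:
\begin{equation}\label{eq:two}
[(X,l),(X',l')]=([X,X'],[l,l']),\qquad \cQ I_a=([d_A,\iota_a],a).
\end{equation}

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item The projectable sections generate $\Gamma(\cL)$ over $\Omega$, and $p$ is
surjective.
\item The sections $I_a$ and $\cQ I_a$, for $a\in\Gamma(A)$, generate $\ker p$
over $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a linear connection on $A$. For $l\in\Gamma(L)$, the covariant
derivative along $\rho_L(l)$ is a derivation $X_l$ of $\Omega$, and $(X_l,l)$
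is a projectable section. Hence $p$ is surjective. Any section
$(X,\sum f_i\otimes l_i)$ differs from $\sum f_i(X_{l_i},l_i)$ by a section
$(Y,0)$, which is projectable.

(2) A section in $\ker p$ has the form $(X,\sum f_i\otimes a_i)$ with
$a_i\in\Gamma(A)$. By \eqref{eq:two}, it differs from $\sum f_i\,\cQ I_{a_i}$
by a section $(Y,0)$. The derivation $Y$ kills $C^\infty(M)$, so it is
determined by its restriction $\Gamma(A\dual)\to\Omega$, which is an element of
$\Omega(A)$. Thus $Y$ is an $\Omega$-linear combination of interior products.
\end{proof}

In particular, $\ker p=\Gamma(\cK)$ for a graded subbundle $\cK\subset\cL$ with
local frame $(I_{e_i},\cQ I_{e_i})$.

\subsection{The pullback connection}
For $\lambda=(X,\sum f_i\otimes l_i)\in\Gamma(\cL)$, put
\begin{equation}\label{eq:pullback}
\nabla^!_\lambda(f\otimes b)=X(f)\otimes b
+(-1)^{|\lambda||f|}\sum_iff_i\otimes\nabla_{l_i}b .
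\end{equation}
For $g\in C^\infty(M)$, the right-hand side takes the same value on
$fg\otimes b$ and on $f\otimes gb$, since $X(g)=\sum f_i\,\rho_L(l_i)(g)$. So
$\nabla^!$ is well defined, and it is an $\cL$-connection on $\pi^*B$.
Comparing with \eqref{eq:bott}, we see that
\begin{equation}\label{eq:inner}
\nabla^!_s=d^{\Bott}.
\end{equation}

\begin{proposition}\label{prop:key}
We have $p\cQ=d^{\Bott}p$. The Atiyah cocycle of $\nabla^!$ on the dg vector
bundle $(\pi^*B,d^{\Bott})$ is
\[
\At^{\nabla^!}(\lambda,\beta)=\Rpair(p\lambda,\beta),
\qquad\lambda\in\Gamma(\cL),\ \beta\in\Omega(B).
\]
\end{proposition}

\begin{proof}
Let $T^!$ be the torsion of $\nabla^!$ with respect to $p$, and let $R^!$ be
its curvature. For $\mu=(Y,u)$ and $\lambda=(X,v)$, we claim that
\[
T^!(\mu,\lambda)=T^\nabla(u,v),\qquad R^!(\mu,\lambda)\beta=R^\nabla(u,v)\beta .
\]
All four expressions are $\Omega$-multilinear. By Lemma~\ref{lem:gen}(1), we
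may therefore take $\mu$ and $\lambda$ projectable and $\beta\in\Gamma(B)$. The
claim then follows from $\nabla^!_{(X,l)}b=\nabla_lb$, from $p(X,l)=ql$, and
from the first formula in \eqref{eq:two}. (If $\mu$ or $\lambda$ has nonzero
degree, every term is zero.)

Now take $\mu=s$, so that $u=\bi$. Since $ps=0$, $[s,\lambda]=\cQ\lambda$ and
$\nabla^!_s=d^{\Bott}$, equations \eqref{eq:torsion}, \eqref{eq:curvature} and
\eqref{eq:At} give
\begin{gather*}
d^{\Bott}p\lambda-p\cQ\lambda=T^!(s,\lambda)=T^\nabla(\bi,v)=0,\\
\At^{\nabla^!}(\lambda,\beta)=R^!(s,\lambda)\beta=R^\nabla(\bi,v)\beta
=\Rpair(p\lambda,\beta).\qedhere
\end{gather*}
\end{proof}

\subsection{The decomposition induced by a splitting}
Choose a splitting of $0\to A\to L\to B\to0$, with projection $p_A:L\to A$ and
inclusion $i_B:B\to L$. Define an $\Omega$-linear operator of degree $-1$ on
$\Gamma(\cL)$ by
\[
h\Big(X,\sum_if_i\otimes l_i\Big)=\sum_i(-1)^{|f_i|}f_i\,I_{p_Al_i}.
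\]
Then $ph=0$, $hI_a=0$ and $h^2=0$. By \eqref{eq:two}, we also have
$h\cQ I_a=I_a$.

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:key}, $p$ is a cochain map. The operator
$P=\cQ h+h\cQ$ commutes with $\cQ$. It is $\Omega$-linear, as the two terms of
$P(f\lambda)$ containing $d_Af$ cancel. It fixes $I_a$, hence also $\cQ I_a$,
hence all of $\ker p$ by Lemma~\ref{lem:gen}(2). Moreover,
$pP=d^{\Bott}ph+ph\cQ=0$. Thus $P$ is a projector onto $\ker p$, and
$\Gamma(\cL)=\ker p\oplus\ker P$ as dg $\Omega$-modules.

Since $p$ is surjective, it restricts to an isomorphism of dg modules
$\ker P\to\Omega(B)$. Let $\tau$ be the inverse. Then $p\tau=\id$ and
$\tau p=\id-P$. Finally, $h^2=0$ and $\im h\subset\ker p$ give
$hP=h\cQ h=Ph=h$, so $h\tau=hP\tau=0$.
\end{proof}

\begin{remark}
These are the maps used in \cite{Liao}, where $p$ and $h$ are written $p_B$ and
$\widetilde{p_A}$. Indeed, let $j:\Omega(B)\to\Gamma(\cL)$ be the
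$\Omega$-linear horizontal lift $j(b)=(X_{i_Bb},i_Bb)$. Then $pj=\id$ and
$hj=0$, so $\tau=\tau pj=(\id-P)j=j-h\cQ j$. This is the formula for $\tau$ in
\cite{Liao}.
\end{remark}

From now on we identify $\pi^*B$ with its image under $\tau$. We thus have a
direct sum of dg vector bundles
\begin{equation}\label{eq:sum}
\cL=\cK\oplus\pi^*B,\qquad\text{with}\quad
\cQ h+h\cQ=\id\ \text{ on }\Gamma(\cK).
\end{equation}

\begin{corollary}\label{cor:qis}
The maps $\Pi^1_2$ and
$\Pi_\Lambda:\Gamma(\Lambda^k\cL\dual)\to\Omega(\Lambda^kB\dual)$, for
$k\ge0$, are quasi-isomorphisms. They satisfy $\Pi^1_2\cT^1_2=\id$ and
$\Pi_\Lambda\cT_\Lambda=\id$.
\end{corollary}

\begin{proof}
The two identities follow from $p\tau=\id$. Expand a tensor product of copies
of $\cL$ and $\cL\dual$ according to \eqref{eq:sum}. One summand involves only
$\pi^*B$ and its dual. Its differential is $d^{\Bott}$, and the projection onto
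it is the map induced by $p$ and $\tau$. Every other summand has a factor $\cK$
or $\cK\dual$. Applying the $\Omega$-linear map $h$ (or, up to sign, its
transpose) to one such factor gives a contracting homotopy of that summand. So
the projection has acyclic kernel.

For $\cL\dual\otimes\cL\dual\otimes\cL$, this projection is $\Pi^1_2$. For
$(\cL\dual)^{\otimes k}$, it commutes with antisymmetrization, which is an
idempotent cochain map, and on the antisymmetric parts it is $\Pi_\Lambda$.
Hence $\ker\Pi_\Lambda$ is a direct summand of an acyclic complex, and so is
acyclic.
\end{proof}

\section{Comparison of the characteristic classes}\label{sec:compare}

Recall that $\nabla$ is an arbitrary $L$-connection on $B$ extending the Bott
connection. Both parts of Theorem~B follow from the next statement.

\begin{theorem}\label{thm:atiyah}
There is an $\cL$-connection $\nabla^\cL$ on $\cL$ with
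$\At^{\nabla^\cL}=\cT^1_2(\Rpair)$. Consequently,
\[
\Pi^1_2(\At^{\nabla^\cL})=\Rpair\qquad\text{and}\qquad
(\Pi^1_2)_*(\alpha_\cL)=\alpha_{L/A}.
\]
\end{theorem}

\subsection{A connection on the kernel}

\begin{lemma}\label{lem:kernel}
The dg vector bundle $\cK$ has an $\cL$-connection $\nabla^\cK$ with
$\At^{\nabla^\cK}=0$.
\end{lemma}

\begin{proof}
Let $D$ be any $\cL$-connection on $\cK$. The map $h\circ\delta D$ is
$\Omega$-bilinear of degree $0$ and takes values in $\Gamma(\cK)$, so
$\nabla^\cK=D-h\circ\delta D$ is again a connection. By \eqref{eq:sum},
\[
\delta(h\circ\delta D)=(\cQ h+h\cQ)\circ\delta D-h\circ\delta^2D=\delta D .
\]
Hence $\At^{\nabla^\cK}=\delta\nabla^\cK=0$.
\end{proof}

\subsection{The Atiyah classes}

\begin{proof}[Proof of Theorem~\ref{thm:atiyah}]
Take $\nabla^\cL=\nabla^\cK\oplus\nabla^!$. Both $\cQ$ and
$\nabla^\cL_\lambda$ preserve the decomposition \eqref{eq:sum}, so the Atiyah
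cocycle is computed on each summand separately. By Lemma~\ref{lem:kernel} and
Proposition~\ref{prop:key},
\begin{equation}\label{eq:block}
\At^{\nabla^\cL}(\lambda,-)=
\begin{pmatrix}0&0\\0&\Rpair(p\lambda,-)\end{pmatrix}
\qquad\text{on }\cK\oplus\pi^*B .
\end{equation}
In other words, $\At^{\nabla^\cL}(\lambda,\mu)=\tau\Rpair(p\lambda,p\mu)$,
which is the first assertion by \eqref{eq:maps}. The others follow from
$\Pi^1_2\cT^1_2=\id$.
\end{proof}

\subsection{The Todd classes}

\begin{theorem}\label{thm:todd}
The same connection satisfies
$\td^{\nabla^\cL}_\cL=\cT_\Lambda(\td^\nabla_{L/A})$. Consequently,
$(\Pi_\Lambda)_*(\Td_\cL)=\Td_{L/A}$.
\end{theorem}

\begin{proof}
In a local frame of $B$, the cocycle $\Rpair$ is a matrix $r$ with entries in
$\Omega(B\dual)$. The lower block of \eqref{eq:block} is the matrix
$\cT_\Lambda r$, obtained by composing each entry with $p$. This frame of
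$\pi^*B$ has degree $0$, we have $t(0)=1$, and $\cT_\Lambda$ is an algebra
morphism. Therefore
\[
\td^{\nabla^\cL}_\cL
=\Ber\begin{pmatrix}\id_\cK&0\\0&t(\cT_\Lambda r)\end{pmatrix}
=\det t(\cT_\Lambda r)=\cT_\Lambda\big(\det t(r)\big)
=\cT_\Lambda(\td^\nabla_{L/A}).
\]
The second assertion follows from $\Pi_\Lambda\cT_\Lambda=\id$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The two maps are isomorphisms by Corollary~\ref{cor:qis}. The product over $k$
agrees with the direct sum because $\Lambda^kB\dual=0$ for $k>\rk B$. The
classes correspond by Theorems~\ref{thm:atiyah} and~\ref{thm:todd}.
\end{proof}

\subsection{Application to integrable distributions}
Let $L=T_M$, and let $A=F$ be an integrable distribution. A section $(X,v)$ of
$\cL$ is then determined by $X$, which is arbitrary, so $\cL=T_{F[1]}$ and
$\cQ=[d_F,-]$. Theorems~\ref{thm:atiyah} and~\ref{thm:todd} give the following
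cocycle form of the comparison in \cite{CXX}.

\begin{corollary}
For every connection $\nabla$ on $T_M/F$ extending the Bott connection, the dg
manifold $(F[1],d_F)$ has an affine connection with Atiyah cocycle
$\cT^1_2(\Rpair)$ and Todd cocycle $\cT_\Lambda(\td^\nabla_{T_M/F})$.
\end{corollary}

\end{document}
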